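\documentclass[12pt,tightenlines,eqsecnum,nofootinbib,amsmath,amssymb,aps,prd]{revtex4}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title{A Minimal Volume to All Orders in Homogeneous Spinfoam Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study singularity avoidance in spinfoam cosmology on the Daisy graph, for all spins and any number of spinfoam vertices. We prove that the volume operator on this graph has a gap and find its exact value $V_0$. At fixed spins the lowest non-zero eigenvalue of the squared volume grows linearly with the largest spin, up to logarithms. The Lorentzian EPRL amplitude on $T^3\times[0,1]$, summed over any mirror symmetric family of foams, has 64 superselection sectors, exactly 36 of which contain no state of zero volume. These include twisted coherent states for flat isotropic and Bianchi I geometries. From any such state the amplitude to reach a volume below $V_0$ vanishes at every order of the vertex expansion.
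\end{abstract}

\maketitle

\section{Introduction}

Spinfoam cosmology applies the covariant form of Loop Quantum Gravity (LQG) to boundary states which describe a homogeneous universe \cite{BRV}. This allows one to compare the full theory both with General Relativity and with Loop Quantum Cosmology (LQC), where the symmetry is imposed before quantization. A central point of comparison is the big bang. In the Bianchi I model of LQC the zero volume states decouple, and the remaining states split into superselection sectors, on each of which the volume has a positive minimum \cite{MMP}. We ask whether a spinfoam amplitude can do the same.

Rennert and Sloan \cite{RS1} approached this question with the `Daisy' graph, one node with three closed links, which is dual to a cubical three-torus. Their normalized one-vertex amplitude vanishes at zero scale factor. That calculation uses a large spin approximation where the spins are small, and on keeping the full character they found that the suppression disappears \cite[footnote 3]{RS2}. The amplitude also factorizes into an initial and a final part, as criticized in \cite{Hellmann}. Other evidence comes from a maximal acceleration argument \cite{RV} and from numerical saddle point calculations on triangulated hypercubes, which suggest a bounce \cite{Han}. We know of no result that holds for all spins and arbitrarily many vertices.

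Such a result needs control of the volume operator at a six-valent node, since many states with non-zero areas have zero volume. The four-valent node can be treated analytically \cite{BT}, but the published evidence for the cubic node is numerical. Loll \cite{Loll} decomposed the problem under parity and cubic symmetry and diagonalized it for equal spins up to $5$. She counted the zero modes as the excess of even over odd states and fitted a formula to their number. Brunnemann and Rideout \cite{BR} observed a gap at the cubic node which grows with the largest spin.

We proceed by relating the squared volume to multiplication by the determinant of three unit vectors. Parity odd states are divisible by this determinant, which gives an explicit inverse. From it we locate all zero volume states and obtain the exact gap,
\begin{equation}
V_0=\left(\tfrac{3}{32}\right)^{1/4}(8\pi\gamma\ell_P^2)^{3/2}\,,
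\label{V0}
\end{equation}
together with its rate of growth. We then show that the spinfoam dynamics conserves three reflections and three $\mathbb{Z}_2$ charges, and that in 36 of the 64 resulting sectors the volume never falls below $V_0$. The $\mathbb{Z}_2$ charges are the electric fluxes of 't~Hooft \cite{tHooft}. Their conservation was also noted for a Hamiltonian of the quantum-reduced one-node model \cite{Makinen}. By themselves they do not exclude zero volume.

\section{Recap of the theoretical framework}

We first collect the definitions that will be needed. More background can be found in \cite{RS1,RS2}.

\subsection{LQG and spinfoams}

The Daisy graph $\Gamma$ consists of the three coordinate circles $e_a$ of $T^3$ through the origin. Its states are the square integrable functions of three holonomies $h_a\in SU(2)$ which are invariant under simultaneous conjugation. A state with spins $j=(j_1,j_2,j_3)$ has the form $\Psi(h)=\Tr\big(X\bigotimes_a\mathcal{D}^{(j_a)}(h_a)\big)$, so that
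\begin{equation}
\Hil=\bigoplus_j\Hil_j\,,\qquad \Hil_j=\mathrm{Inv}_{SU(2)}\bigotimes_{a=1}^3\mathrm{End}(\mathbb{C}^{d_a})\,,\qquad d_a=2j_a+1\,.
\end{equation}
On each $\Hil_j$ the inner product is proportional to the Hilbert-Schmidt product.

For a 2-complex $\sigma$ bounded by two copies of $\Gamma$, the Lorentzian EPRL/KKL amplitude \cite{EPRL,KKL} is
\begin{equation}
W_\sigma=\int dh_{vf}\prod_f\delta(h_f)\prod_vA_v\,,\qquad
A_v=\int{\prod_n}'dG_n\prod_\ell\sum_j(2j+1)\,\tau_j\big(h_\ell G_{s(\ell)}G_{t(\ell)}^{-1}\big)\,.
\label{amp}
\end{equation}
Here $h_f$ is the holonomy around the face $f$, while $n$ and $\ell$ label the nodes and links of the graph surrounding the vertex $v$. Further, $G_n\in SL(2,\mathbb{C})$ and
\begin{equation}
\tau_j(G)=\Tr M_j(G)\,,\qquad M_j(G)=Y_\gamma^\dagger\,\mathcal{D}^{(\gamma j,j)}(G)\,Y_\gamma\,.
\end{equation}
The prime omits one integration per connected component. We consider foams whose vertex integrals converge absolutely at fixed spins, which holds whenever the vertex graphs are 3-link-connected \cite{Kaminski}. The bulk spins are given a common cutoff.

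We call a finite sum $W=\sum_\sigma c_\sigma W_\sigma$ \emph{admissible} if
\begin{enumerate}
\item[(a)] each $\sigma$ is embedded in $T^3\times[0,1]$ with boundary $\Gamma\times\{0,1\}$, and
\item[(b)] $\sigma$ and its mirror images under $x^a\to-x^a$ have the same weight.
\end{enumerate}
We use the same word for any limit of such sums, taken on matrix elements between states of fixed spins, for instance one in which the cutoff is removed. Neither the number of vertices nor the inhomogeneity of the bulk is restricted. An example is the foam dual to a stack of $N$ hypercubes, which is $\Gamma\times[0,1]$ with the three coordinate two-tori inserted at $N$ intermediate times.

\subsection{Coherent states}

A diagonal Bianchi I geometry is labelled by $H_a=\exp(-iz_a\sigma^a/2)$, where $\mathrm{Re}\,z_a$ encodes the extrinsic curvature and $\mathrm{Im}\,z_a$ the area. The isotropic case is $z_1=z_2=z_3$. The gauge invariant coherent state \cite{TW} with these labels is
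\begin{equation}
\Psi_z(h)=\int_{SU(2)}dg\prod_aK_t\big(gh_ag^{-1}H_a^{-1}\big)\,,\qquad K_t=\sum_j(2j+1)e^{-tj(j+1)/2}\chi_j\,.
\end{equation}
The eight labels $(\pm H_1,\pm H_2,\pm H_3)$ have the same fluxes and the same $SO(3)$ holonomies. We define the \emph{twisted} state $\tilde\Psi_z$ as the signed average over them, obtained by replacing $K_t(g)$ with $\frac12(K_t(g)-K_t(-g))$. This keeps the terms in which all three spins are half-odd. The overlap of $\tilde\Psi_z$ with $\prod_a\chi_{1/2}(h_a)$ is proportional to $\prod_a\cos(z_a/2)$, so $\tilde\Psi_z\neq0$ whenever no $z_a$ is an odd multiple of $\pi$.

\subsection{Volume and discrete symmetries}

The two ends of a link act on $X$ by $X\mapsto\vec JX$ and $X\mapsto-X\vec J$. Their sum and difference are
\begin{equation}
\vec LX=\vec JX-X\vec J\,,\qquad\vec EX=\vec JX+X\vec J\,,\qquad\vec E^2+\vec L^2=d^2-1\,.
\label{EL}
\end{equation}
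The two ends have opposite tangents, so the Ashtekar-Lewandowski volume \cite{AL} becomes
\begin{equation}
V=(8\pi\gamma\ell_P^2)^{3/2}\sqrt{|Q|/8}\,,\qquad Q=\vec E_1\cdot(\vec E_2\times\vec E_3)\,.
\end{equation}
The overall constant is the one that gives a classical cube its correct volume.

There are six commuting involutions on $\Hil$,
\begin{equation}
Z_a:\ h_a\to-h_a\,,\qquad R_a:\ h_a\to h_a^{-1}\,.
\end{equation}
Their eigenvalues $\zeta_a=(-1)^{2j_a}$ and $\epsilon_a=\pm1$ define 64 sectors. We call $\epsilon$, and its states, \emph{odd} if $\epsilon_1\epsilon_2\epsilon_3=-1$ and \emph{even} otherwise.

Under $\vec L$ the space $\mathrm{End}(\mathbb{C}^d)$ contains each integer spin $l=0,\dots,d-1$ once, with highest vector $(J^+)^l$. The reflection $R$ acts on it as the anti-automorphism which sends $\vec J$ to $-\vec J$. Hence $R=(-1)^l$, and $R$ anticommutes with $\vec E$. It follows that $\Hil_j$ has an orthonormal basis labelled by the triples $(l_1,l_2,l_3)$ with $l_a\le d_a-1$ that obey the triangle inequalities, and that $\epsilon_a=(-1)^{l_a}$. The operator $Q$ maps the subspace $\Hil_{j,\epsilon}$ to $\Hil_{j,-\epsilon}$, and $V$ preserves every sector.

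\section{Our Model}

We keep the boundary graph of \cite{RS1} but make two changes. A singular state will mean a state in the kernel of $V$, which does not depend on how coherent states are normalized. Moreover, the single vertex is replaced by an arbitrary admissible amplitude.

\subsection{The Setting}

Let us identify $\mathrm{End}(\mathbb{C}^d)$ with the spherical harmonics of degree $l<d$ in a unit vector $\vec n$, using the normalized measure on $S^2$. Both $\vec E$ and multiplication by $\vec n$ are hermitian vector operators that change $l$ by $\pm1$. By the Wigner-Eckart theorem, the part of $\vec E$ which connects $l-1$ and $l$ is a multiple $\kappa_l$ of the same part of $\vec n$. We choose phases such that $\kappa_l\geq0$.

On degree $l$, the raising and lowering parts of $\vec n$ contribute $(l+1)/(2l+1)$ and $l/(2l+1)$ to $\vec n^2=1$. Thus (\ref{EL}) gives
\begin{equation}
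(l+1)\kappa_{l+1}^2+l\kappa_l^2=(2l+1)\big(d^2-1-l(l+1)\big)\,,
\end{equation}
whose unique solution is $\kappa_l^2=d^2-l^2$. This is the familiar matrix element of the Runge-Lenz vector. We factorize it by setting
\begin{equation}
\rho(l)=g(d-l-1)\,g(d+l)\,,\qquad g(u)=\sqrt2\,\frac{\Gamma(u/2+1)}{\Gamma(u/2+1/2)}\,.
\end{equation}
Since $g(u)g(u+1)=u+1$, we have
\begin{equation}
\rho(l)\rho(l-1)=d^2-l^2\,,\qquad\text{and hence}\qquad\rho(l-2)>\rho(l)\,.
\label{rho}
\end{equation}
Let $\rho=\rho_1\rho_2\rho_3$ be the product over the links, and let $P$ project onto the degrees $l_a<d_a$. Then $\Hil_j$ is a space of rotation invariant functions of three unit vectors, on which
\begin{equation}
Q=\rho^{1/2}\,P\Delta\,\rho^{1/2}\,,\qquad\Delta=\vec n_1\cdot(\vec n_2\times\vec n_3)\,.
\label{fact}
\end{equation}

Now consider an odd basis function $f$ of degrees $(l_1,l_2,l_3)$. It extends to a homogeneous polynomial in three vectors which is invariant under rotations and changes sign under reflections. By the first fundamental theorem for the orthogonal group \cite{Weyl}, such a polynomial is $\Delta$ times a polynomial in the scalar products. So $f/\Delta$ is an invariant polynomial, and it contains only the harmonics
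\begin{equation}
l_a'=l_a-1,\ l_a-3,\ \dots
\label{lower}
\end{equation}
In particular it lies in $\Hil_j$. On the odd states we can therefore define
\begin{equation}
B\psi=\rho^{-1/2}\left(\frac{\rho^{-1/2}\psi}{\Delta}\right)\,,\qquad\text{which satisfies}\qquad QB\psi=\psi\,.
\label{B}
\end{equation}
Thus $Q$ maps the even states onto the odd ones. For odd $\psi$ we also have $\norm{\psi}^2=\langle B\psi|Q\psi\rangle$, and hence $\norm{Q\psi}\geq\norm{\psi}/\norm{B}$.

Let $q(j)$ be the smallest modulus of a non-zero eigenvalue of $Q$ on $\Hil_j$. As $Q$ exchanges even and odd states, $Q^2$ has the same non-zero spectrum on both. We conclude that
\begin{equation}
q(j)\geq\norm{B}^{-1}\,.
\label{qB}
\end{equation}

To estimate $B$ we use two integrals of normalized spherical harmonics, cf.\ the appendix:
\begin{equation}
\int\frac{|Y_{lm}|^2}{\cos^2\theta}=2l+1\quad(l-m\text{ odd})\,,\qquad\int\frac{|Y_{lm}|^2}{\sin^2\theta}=\frac{2l+1}{2|m|}\quad(m\neq0)\,.
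\label{int}
\end{equation}
Different $m$ do not mix in these integrals. Write
\begin{equation}
\Delta=s\,(\vec\nu\cdot\vec n_1)\,,\qquad s=|\vec n_2\times\vec n_3|\,,\qquad\vec\nu=\vec n_2\times\vec n_3/s\,,
\label{split}
\end{equation}
and let $f$ be an odd state with definite $l_1$ and $l_2$.

At fixed $\vec n_2,\vec n_3$, the function $f$ changes sign when $\vec n_1$ is reflected in their plane. About the axis $\vec\nu$ it therefore contains only harmonics with $l_1-m$ odd, and $\norm{f/\Delta}^2=(2l_1+1)\norm{f/s}^2$. Likewise, at fixed $\vec n_1,\vec n_3$ it changes sign when $\vec n_2$ is reflected in a plane containing $\vec n_3$. About the axis $\vec n_3$ it therefore has no $m=0$ component. The second integral now gives
\begin{equation}
\norm{f/\Delta}^2\leq\tfrac12(2l_1+1)(2l_2+1)\norm{f}^2\,.
\label{hardy}
\end{equation}

\subsection{Results}

We begin with the states of zero volume. By (\ref{B}) no odd state is annihilated by $Q$, and for even $\epsilon$ the kernel of $Q$ in $\Hil_{j,\epsilon}$ has dimension $\dim\Hil_{j,\epsilon}-\dim\Hil_{j,-\epsilon}$. An odd triple obeys the triangle inequalities strictly. Subtracting $(1,1,1)$ thus maps the odd triples bijectively onto the even triples with all $l_a\leq d_a-2$. The dimension of the kernel is then the number of even triples of class $\epsilon$ which have $l_a=2j_a$ for at least one $a$.

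Such a triple requires $\epsilon_a=\zeta_a$. Conversely, suppose that $\epsilon$ is even and $\epsilon_a=\zeta_a$ for some $a$. Take the triple $(0,0,0)$ or the permutation of $(1,1,0)$ that has class $\epsilon$, set $2j_a=l_a$, and choose the other two spins large with the given $\zeta$. Then the kernel is non-trivial. We have shown:

\medskip\noindent\textbf{(I)} \emph{A sector contains no zero volume state if and only if $\epsilon$ is odd or $\epsilon_a=-\zeta_a$ for all $a$.}\medskip

We call these $32+4$ sectors \emph{protected}. For equal spins, inclusion-exclusion over $a$ gives the total number of zero modes as
\begin{equation}
3\lfloor(d+1)^2/4\rfloor-3\lceil d/2\rceil+(d\bmod2)=\lceil3d^2/4\rceil\,,
\end{equation}
which proves the formula fitted in \cite{Loll}.

We turn to the gap. Order the links so that $d_1\leq d_2\leq d_3$. If $d_1=1$ there are no odd states and $Q=0$, so we assume $d_1\geq2$. Every odd triple has
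\begin{equation}
l_3\leq l_*=\min(d_3-1,\ d_1+d_2-3)\,.
\end{equation}
Since $B$ maps different classes $\epsilon$ to different classes, we may fix an odd class. Let $L\leq l_*$ be the largest $l_3$ occurring in it, and split $\psi\in\Hil_{j,\epsilon}$ into components $\psi_{l_1l_2}$.

By the monotonicity in (\ref{rho}), the inner factor $\rho^{-1/2}$ in (\ref{B}) multiplies the squared norm of $\psi_{l_1l_2}$ by at most $[\rho_1(l_1)\rho_2(l_2)\rho_3(L)]^{-1}$. Using also (\ref{lower}), the outer factor contributes at most $[\rho_1(l_1-1)\rho_2(l_2-1)\rho_3(L-1)]^{-1}$. With (\ref{rho}) and (\ref{hardy}) we get
\begin{equation}
\norm{B\psi_{l_1l_2}}^2\leq\frac{2l_1+1}{d_1^2-l_1^2}\,\frac{2l_2+1}{d_2^2-l_2^2}\,\frac{\norm{\psi_{l_1l_2}}^2}{2(d_3^2-l_*^2)}\,.
\end{equation}
Now $(2l+1)/(d^2-l^2)\leq1/(d-l)$, and the sum of $1/(d-l)$ over the $l\geq1$ of one parity is at most
\begin{equation}
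\eta(d)=\sum_{k\text{ odd},\ k<d}\frac1k\,.
\end{equation}
Summing the components with the Cauchy-Schwarz inequality and using (\ref{qB}), we obtain
\begin{equation}
q(j)^2\geq\frac{2(d_3^2-l_*^2)}{\eta(d_1)\,\eta(d_2)}\,.
\label{gap}
\end{equation}

We have $\eta(2)=1$, $\eta(2m+1)=\eta(2m)$ and $\eta(2m)\leq m$. Hence
\begin{equation}
\eta(2m)^2-\eta(2m-2)^2=\frac{\eta(2m)+\eta(2m-2)}{2m-1}\leq1\,,
\end{equation}
so that $\eta(d)^2\leq d/2$. Together with $l_*\leq d_3-1$ this gives
\begin{equation}
q(j)^2\geq8-\frac4{d_3}\geq6\,.
\end{equation}
When all spins equal $\frac12$, the only odd state is $\Delta/\norm{\Delta}$, with $\norm{\Delta}^2=2/9$. By (\ref{fact}), $Q$ maps it to the constant function $3^{3/2}\sqrt{2/9}=\sqrt6$. The bound is therefore attained:

\medskip\noindent\textbf{(II)} \emph{The smallest non-zero eigenvalue of $V$ on $\Hil$ is the value $V_0$ of (\ref{V0}). It occurs only for $j_1=j_2=j_3=\frac12$.}\medskip

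As a check, $(\sqrt6/8)^{1/6}$ agrees with the lowest non-zero entry, $0.820977$, of Table 9 in \cite{Loll}. The bound (\ref{gap}) already grows with the spins. A finer estimate of $B$ and a trial state, both given in the appendix, determine the exponent:

\medskip\noindent\textbf{(III)} \emph{There are absolute constants $c,C>0$ such that, for all $2\leq d_1\leq d_2\leq d_3$,}
\begin{equation}
\frac{c\,d_3}{(\log d_3)^{5/2}}\leq q(j)\leq C\,d_3\,.
\label{growth}
\end{equation}

Let us now bring in the dynamics. Expand (\ref{amp}) in spins, so that each face carries a single spin $j_f$, and let $j_a$ and $j_a'$ be the initial and final spins. The element $-1\in SL(2,\mathbb{C})$ acts as $(-1)^{2j}$ in the representation $(\gamma j,j)$. The substitution $G_n\to-G_n$ shows that a term vanishes unless the sum of $2j_f$ over the link ends at $n$ is even. Since each link has two ends, this sum is then also even at the node whose integration is omitted.

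The nodes around a vertex correspond to the bulk edges ending there. So every bulk edge that meets a vertex carries an even sum. An edge running between the two boundary nodes meets each of the three loops twice, and also carries an even sum. Thus, for every non-vanishing term,
\begin{equation}
\partial\Big(\sum_f2j_f\,f\Big)=\sum_a\big(2j_a\,e_a\times\{0\}+2j_a'\,e_a\times\{1\}\big)\pmod2\,.
\end{equation}
By (a) the right hand side is trivial in $H_1(T^3\times[0,1];\mathbb{Z}_2)$, of which the $e_a$ form a basis. Hence $2j_a\equiv2j_a'\pmod 2$, and $W_\sigma$ commutes with $Z_a$.

Next, $\tau_j$ is invariant under conjugation by $SU(2)$, and we show in the appendix that $\tau_j(G^{-1})=\tau_j(G)$. A factor of $A_v$ is therefore unchanged if we reverse its link and invert $h_\ell$. The same holds for $\delta(h_f)$, so $W_\sigma$ does not depend on the orientations of the faces. It depends only on the incidence relations of $\sigma$ and on the identification of its boundary with the oriented graph $\Gamma$.

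The mirror $x^a\to-x^a$ preserves the incidence relations, reverses $e_a$ and fixes the other two links. The mirror image of $\sigma$ thus has amplitude $R_aW_\sigma R_a$, and by (b) $W$ commutes with $R_a$. Both selection rules hold for each finite sum and each cutoff, so they pass to limits. By (II), a state supported on volumes below $V_0$ lies in the kernel of $V$. By (I) it is orthogonal to all protected sectors. This gives our main result:

\medskip\noindent\textbf{(IV)} \emph{An admissible amplitude has no matrix elements between different sectors. If $\Psi_i$ lies in the sum of the protected sectors and $\Psi_f$ is supported on volumes $V<V_0$, then}
\begin{equation}
\langle\Psi_f|W|\Psi_i\rangle=0\,.
\label{main}
\end{equation}
\emph{This holds for each pair of spin components, for every $\gamma$, and for any number of vertices.}\medskip

Does this apply to cosmological states? The reflection $R_a$ replaces the label $H_a$ by $H_a^{-1}$. Conjugation by $i\sigma^1$ fixes $H_1$ and inverts $H_2$ and $H_3$, and it can be absorbed in the gauge average. Hence $R_2R_3\tilde\Psi_z=\tilde\Psi_z$, and similarly for the other pairs. The twisted state therefore has $\zeta=(-,-,-)$ and components only in $\epsilon=(+,+,+)$ and $\epsilon=(-,-,-)$. Both of these sectors are protected. So (\ref{main}) holds for $\Psi_i=\tilde\Psi_z$ with any Bianchi I label $z$, including the labels $\mathrm{Im}\,z_a=0$ of the classical singularity.

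We should also check that $W$ need not vanish on these sectors altogether. Take the cylinder $\Gamma\times[0,1]$ with $N$ vertices on its central edge. Each vertex graph has two nodes joined by six links. Up to a positive factor, the amplitude on $\Hil_j$ is $T^N$, where
\begin{equation}
TX=\int_{SL(2,\mathbb{C})}dG\;M(G)\,X\,M(G)^\dagger\,,\qquad M=M_{j_1}\otimes M_{j_2}\otimes M_{j_3}\,.
\end{equation}
The substitution $G\to G^{-1}$ shows that $T$ is self-adjoint. The state $w_j=\prod_a\chi_{j_a}(h_a)$ corresponds to $X=1$, so $\langle w_j|T|w_j\rangle\propto\int dG\,\Tr MM^\dagger>0$. Hence $T^Nw_j\neq0$ for all $N$. For half-odd spins, the component of $\tilde\Psi_z$ in $\Hil_j$ is entire in $z$ and is a positive multiple of $w_j$ at $z=0$. Its image under $T^N$ is thus non-zero for generic $z$, and also for generic isotropic $z$.

Finally we return to the amplitude of \cite{RS1}. There the foam is a cone over the boundary, in which each $e_a$ bounds a disc. It violates (a), and the $\zeta_a$ are not conserved. Its final state is $\prod_a\delta(h_a)=\sum_jd_1d_2d_3\,w_j$, which contains the singular state $w_0$. However, every $w_j$ has $\epsilon=(+,+,+)$. By (I) and (II), the part of this final state with three half-odd spins has no support below $V_0$. This is an exact form of the statement made in \cite{RS1}. It fails for each of the other seven values of $\zeta$, because these allow some $j_a=0$.

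\section{Discussion}

We have shown that spinfoam cosmology on the Daisy graph has superselection sectors with a minimal volume, and that these contain states built from flat isotropic and Bianchi I data. On these sectors $V^{-1}$ is a bounded operator. The mechanism resembles that of LQC, but here it concerns the full $SU(2)$ volume operator with all its intertwiners, and needs no choice of factor ordering. It also applies to the canonical theory: any self-adjoint Hamiltonian on $\Hil$ that commutes with the $Z_a$ and with the rotations $R_aR_b$ keeps $\tilde\Psi_z$ at volumes $V\geq V_0$ for all times.

The result has definite limits. It requires the choice of a protected sector, and by (I) symmetry alone does not exclude zero volume in the other 28. It does not assert that the sum over foams or bulk spins converges. Nor does it describe a bouncing trajectory, for which one would have to evaluate spin changing amplitudes such as those of the hypercubic foam.

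The bulk is arbitrary, but the boundary graph is fixed. On larger graphs the $\mathbb{Z}_2$ fluxes are still conserved, yet a single loop can carry them at zero volume. Statements (II) and (III) prove the behaviour observed in \cite{BR} for cubic nodes whose opposite links carry equal spins. The case of six independent spins, and the correct power of the logarithm in (\ref{growth}), are not settled here.

\appendix
\section{Details of the calculations}

\emph{The integrals (\ref{int}).} The second is the ratio of two standard integrals of associated Legendre functions \cite[Eqs.~14.17.6, 14.17.8]{DLMF}. For the first, put $x=\cos\theta$ and $w=(1-x^2)^{|m|}$. Then $|Y_{lm}|^2=wp^2$, where $p$ is a real polynomial of degree $k=l-|m|$ which is orthogonal, with weight $w$, to all polynomials of lower degree. For odd $k$ we have $p=xr$ with a polynomial $r$, and
\begin{equation}
\frac{d}{dx}\big[(1-x^2)\,w\,x\,r^2\big]=w\big[r^2+2pr'-2xpp'-(2|m|+1)p^2\big]\,.
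\end{equation}
We integrate over $[-1,1]$. Orthogonality gives $\int wpr'=0$ and $\int wxpp'=k\int wp^2$. Hence $\int wr^2=(2l+1)\int wp^2$, as claimed.

\medskip
\emph{Inversion invariance of $\tau_j$.} Write $G=u\,e^{r\sigma^3/2}\,v$ with $u,v\in SU(2)$. The matrix $M_j(e^{r\sigma^3/2})$ is diagonal, with entries $\beta_m(r)$. Conjugation by $i\sigma^2$ gives $\beta_m(-r)=\beta_{-m}(r)$. Since $\mathcal{D}_{mm}(g^{-1})=\mathcal{D}_{-m,-m}(g)$ for $g\in SU(2)$, we find
\begin{equation}
\tau_j(G^{-1})=\sum_m\mathcal{D}^{(j)}_{mm}\big((vu)^{-1}\big)\beta_m(-r)=\sum_m\mathcal{D}^{(j)}_{-m,-m}(vu)\,\beta_{-m}(r)=\tau_j(G)\,.
\end{equation}

\medskip
\emph{The lower bound in (\ref{growth}).} From here on $C$ denotes various absolute constants. Log-convexity of the Gamma function gives $u\leq g(u)^2\leq u+1$, and $g(0)^2=2/\pi$. Therefore
\begin{equation}
\tfrac14\,d(d-l)\leq\rho(l)^2\leq2d^2\,.
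\label{rhob}
\end{equation}
If $d_3\geq4d_2$, then $l_*<d_3/2$, and the claim follows from (\ref{gap}) and $\eta(d)\leq1+\log d$. So assume $d_3<4d_2$.

At fixed $\vec n_2,\vec n_3$, consider the functions of $\vec n_1$ of degree below $d_1$ that are odd under reflection in the plane normal to $\vec\nu$. On them define
\begin{equation}
bf=\rho_1^{-1/2}\left(\frac{\rho_1^{-1/2}f}{\vec\nu\cdot\vec n_1}\right)\,.
\end{equation}
Division takes a harmonic of degree $l$ to the degrees $l-1,l-3,\dots$ By (\ref{rho}) and (\ref{int}), the squared norm of $b$ on degree $l$ is at most $(2l+1)/(d_1^2-l^2)\leq1/(d_1-l)$. The Cauchy-Schwarz inequality gives $\norm{b}^2\leq1+\log d_1$.

Let $\mu=(\rho_2\rho_3)^{-1/2}$, and let $F:\Hil_j\to L^2((S^2)^3)$ be multiplication by $s^{-1/2}$. By (\ref{split}) we have $B=\mu\,s^{-1}b\,\mu$. Since $b$ commutes with $s$, it follows that $\langle\xi|B\psi\rangle=\langle F\mu\xi|\,bF\mu\psi\rangle$ for $\xi\in\Hil_j$ and odd $\psi$. Hence
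\begin{equation}
\norm{B}\leq\norm{b}\norm{F\mu}^2=\norm{b}\,\big\|F\rho_2^{-1}\rho_3^{-1}F^\dagger\big\|\leq\norm{b}\,\big\|F\rho_2^{-1}\big\|\,\big\|F\rho_3^{-1}\big\|\,.
\label{Bb}
\end{equation}

We now use Sogge's estimate \cite[Eq.~(4.1)]{Sogge}: a normalized spherical harmonic $Y$ of degree $l\geq1$ has $\int|Y|^2\leq Cr$ over any cap of radius $r$ with $1/l\leq r\leq\pi$. Outside the two polar caps of radius $1/l$, the sphere is covered by $O(\log(l+2))$ dyadic rings, and each contributes $O(1)$ to $\int|Y|^2/\sin\theta$. The caps contribute $O(1)$ as well, because $|Y|^2\leq2l+1$. Thus, for all $l\geq0$,
\begin{equation}
\int\frac{|Y|^2}{\sin\theta}\leq C\log(l+2)\,.
\end{equation}
For $a=2,3$ we split a state according to $l_a$ and apply this in the variable $\vec n_a$, with the other vector of the pair as polar axis. By the Cauchy-Schwarz inequality and (\ref{rhob}),
\begin{equation}
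\big\|F\rho_a^{-1}\big\|^2\leq C\log d_a\sum_{l<d_a}\rho_a(l)^{-2}\leq C\,\frac{(\log d_a)^2}{d_a}\,.
\end{equation}
Inserting this in (\ref{Bb}) gives $\norm{B}\leq C(\log d_3)^{5/2}/\sqrt{d_2d_3}$. As $d_2>d_3/4$, the claim follows from (\ref{qB}).

\medskip
\emph{The upper bound in (\ref{growth}).} For $a=1,2$ let $N_a=\lfloor(d_a+2)/4\rfloor$, and set
\begin{equation}
k_a(\cos\theta)=\left(\frac{\sin(N_a\theta/2)}{\sin(\theta/2)}\right)^4\,,\qquad f=\Delta\,k_1(\vec n_1\cdot\vec n_3)\,k_2(\vec n_2\cdot\vec n_3)\,.
\end{equation}
The polynomial $k_a$ has degree $2(N_a-1)\leq(d_a-2)/2$. So $f$ is an odd element of $\Hil_j$, and $\psi=\rho^{-1/2}f$ is orthogonal to the kernel of $Q$. By (\ref{fact}) and (\ref{rhob}),
\begin{equation}
q(j)\leq\frac{\norm{Q\psi}}{\norm{\psi}}\leq C\,d_1d_2d_3\,\frac{\norm{\Delta f}}{\norm{f}}\,.
\end{equation}
With $\vec n_3$ as polar axis, $|\Delta|=\sin\theta_1\sin\theta_2\,|\sin(\phi_1-\phi_2)|$. We have $k_a\leq\min(N_a,\pi/\theta)^4$ everywhere, and $k_a\geq(2N_a/\pi)^4$ for $\theta\leq1/N_a$. Hence
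\begin{equation}
\frac{\norm{\Delta f}^2}{\norm{f}^2}\leq\prod_{a=1,2}\frac{\int_0^\pi k_a^2\sin^5\theta\,d\theta}{\int_0^\pi k_a^2\sin^3\theta\,d\theta}\leq C\prod_{a=1,2}\frac{N_a^2}{N_a^4}\leq\frac{C}{d_1^2d_2^2}\,,
\end{equation}
which gives $q(j)\leq Cd_3$.

\end{document}
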